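\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\caX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\longra}{\longrightarrow}

\title{Extension ideals and torsion divisors on plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

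\maketitle

\begin{abstract}
We study divisors on smooth plane curves of degree $d$ whose class is a rational multiple of the class of a line. Suppose that the very general member of a family of codimension $c$ carries such a divisor, supported on $s$ points. We prove that $s+c\geq d-2$, and that the divisor is a multiple of a line section whenever $s+c<2d-5$. Both bounds are sharp. For $c=0$ this settles the equality case in a theorem of Xu \cite{Xu}, as conjectured by Fassina and Pirola \cite{FP}. We also show that all such divisors with $s+c\leq d^2/18$ come from plane curves of small degree.
\end{abstract}

\section{Introduction and preliminaries}
\label{sect:intro}

B\'ezout's theorem counts the intersections of two plane curves with multiplicities, and it is natural to ask how few distinct points there can be. The basic result is due to Xu \cite{Xu}: if $C\subset\mP^2$ is a very general curve of degree $d$, then
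\begin{equation}\label{Xu-ineq}
\#\left(Y\cap C\right)\geq d-2
\end{equation}
for every curve $Y$ not containing $C$, whatever its degree. The bound is attained by flex lines and bitangents.

Inequality (\ref{Xu-ineq}) has been refined in two directions. Chen \cite{Ch} improved it when $Y$ is irreducible of fixed degree. The other direction is the description of the case of equality. For quartics this was done by Chen, Riedl and Yeong \cite{CRY}. Recently Fassina and Pirola \cite{FP} treated quartics and quintics using normal functions and Schiffer variations, and conjectured that their result extends to all $d>5$. We work with the following formulation of this equality problem.

\begin{conj}[cf. \cite{FP}]\label{conj-FP}
Let $C$ be a very general plane curve of degree $d\geq4$, and let $Y$ be a plane curve meeting $C$ in exactly $d-2$ points. Then the divisor $Y\cdot C$ is a multiple of the divisor cut by a flex line or a bitangent.
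\end{conj}

This is a question of Noether--Lefschetz type. For surfaces of degree $d\geq5$ in $\mP^3$, Green \cite{G1,G2} and Voisin \cite{V1,V2} showed that the two largest components of the Noether--Lefschetz locus come from lines and conics, and Otwinowska \cite{Ot} obtained asymptotic results on the next ones. Asakura and Saito \cite{AS} studied a related locus for open complete intersections, whose boundary consists of transverse hypersurface sections of prescribed degrees. In our situation neither the degree of $Y$ nor its position is under control.

Here we prove Conjecture \ref{conj-FP} as the first case of a result on arbitrary families of plane curves. Consider a family of codimension $c$, and let $D\neq0$ be a divisor on its very general member whose class is a rational multiple of the class of a line. We do not assume that $D$ is effective. If $D$ is supported on $s$ points, we show (Theorem \ref{thm-gap}) that
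\begin{equation}\label{main-ineq}
s+c\geq d-2,\qquad\text{and}\qquad s+c\geq 2d-5\ \text{ unless $D$ is a multiple of a line section.}
\end{equation}
Our tool is an ideal attached to $D$, which is introduced in Section \ref{sect:ideal}. It records which multiples of a logarithmic form with residue divisor $D$ extend to the ambient space. In Section \ref{sect:lines} we deduce (\ref{main-ineq}), treat the case $s+c=2d-5$, and give examples showing that both bounds are sharp. In Section \ref{sect:more} we go up to $s+c\leq d^2/18$, where $D$ is still a combination of sections by curves of small degree.

The use of the conormal sequence of a family to extend differential forms goes back to the infinitesimal proofs of the Noether--Lefschetz theorem \cite{G1} and to Nori's connectivity theorem \cite{No}. The use of restriction to a general line to control Hilbert functions is due to Green \cite{G2,G3}.

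\medskip
{\bf Notation and conventions:} We work over $\mC$ and fix $d\geq4$. We write $S=\bigoplus_k S_k=\mC[x_0,x_1,x_2]$, and $\caU\subset S_d$ for the set of equations of smooth curves. A {\em family of codimension $c$} is an irreducible closed subvariety $V\subseteq\caU$ of codimension $c$. A property holds for its {\em very general} member if it holds outside a countable union of proper closed subvarieties.

For $F\in\caU$, let $C\subset\mP^2$ be the curve $F=0$, let $\hC\subset\mC^3\setminus\{0\}$ be the punctured cone over it, and let $H$ be the class of a line on $C$. The Jacobian ideal $J\subset S$ is generated by the partial derivatives of $F$. These form a regular sequence, so the socle of $S/J$ lies in degree $3d-6$. By Euler's formula, $F\in J$. Other plane curves and their equations are denoted by the same letter.

A differential form on $\mC^3$ or $\hC$ has {\em weight} $k$ if the homothety of ratio $t$ multiplies it by $t^k$. Thus a polynomial $p$-form of weight $k$ has coefficients in $S_{k-p}$. The exterior derivative is written $\dd$.

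\begin{df}\label{df-torsion}
Let $D$ be a non-zero divisor on $C$. We say that $D$ is {\em $H$-torsion} if $aD\sim bH$ for some integers $a>0$ and $b$. For $0\leq m<d$, we say that $D$ is {\em cut out in degree $m$} if
$$D=\sum_j\lambda_j\,Y_j\cdot C$$
for some $\lambda_j\in\mQ$ and some plane curves $Y_j$ with $\sum_j\deg Y_j\leq m$.
\end{df}

Every divisor $Y\cdot C$ is $H$-torsion, and so is the divisor of any non-constant rational function. No non-zero divisor is cut out in degree $0$.


\section{The extension ideal}
\label{sect:ideal}

This section contains the general constructions. We first let an $H$-torsion divisor move with the curve. Then we define its extension ideal, bound the Hilbert function of that ideal from above and from below, and explain how an element of low degree determines the divisor.

\begin{df}\label{df-moving}
Let $V$ be a family. A {\em moving $H$-torsion divisor with $s$ points} on $V$ consists of a coordinate polydisc $U$ in the smooth locus of $V$, whose points we write $F_u$, of non-zero integers $n_1,\ldots,n_s$ with $s\geq1$, and of the following objects depending holomorphically on $u\in U$:
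\begin{itemize}
\item distinct points $p_1(u),\ldots,p_s(u)$ of the curve $C_u=\{F_u=0\}$, and
\item homogeneous polynomials $G_u,G'_u$ of fixed degrees, not divisible by $F_u$, such that
$$D_u:=\sum_i n_ip_i(u)=G_u\cdot C_u-G'_u\cdot C_u.$$
\end{itemize}
\end{df}

\begin{lem}\label{lem-spread}
Let $F$ be very general in $V$, and let $D$ be an $H$-torsion divisor on $C$ which is not cut out in degree $m$. Then a positive multiple of $D$ belongs to a moving $H$-torsion divisor on $V$ such that no $D_u$ is cut out in degree $m$.
\end{lem}
\begin{proof}
A positive multiple of $D$ has the form $G\cdot C-G'\cdot C$. For each of the countably many choices of $s$, $n_1,\ldots,n_s$, $\deg G$ and $\deg G'$, the tuples $(F,p_1,\ldots,p_s,G,G')$ satisfying the conditions of Definition \ref{df-moving} form a quasi-projective variety.

The tuples whose divisor is cut out in degree $m$ form a constructible subset. Indeed, when $\sum\deg Y_j\leq m$ there are finitely many possible patterns for the multiplicities of the divisors $Y_j\cdot C$ and for the coincidences among their points and the $p_i$. Whether $\sum n_ip_i$ is a combination of the $Y_j\cdot C$ depends only on the pattern, and each pattern occurs on a constructible set by Chevalley's theorem.

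Now consider the complement of this subset. By generic smoothness and Noetherian induction, it is a finite union of smooth locally closed pieces, each of which either does not lie over a dense subset of $V$, or maps submersively to the smooth locus of $V$ (we only consider tuples with $F\in V$). A very general $F$ avoids the images of all the pieces of the first kind. A piece of the second kind has a local holomorphic section through each of its points, and this is the required moving divisor.
\end{proof}

For the rest of this section we fix a family $V$ of codimension $c$ and a moving $H$-torsion divisor with $s$ points on it. Put $\caF(u,x)=F_u(x)$ and
$$\caX=\{\caF=0\}\subset U\times\left(\mC^3\setminus\{0\}\right).$$
This is smooth over $U$, with fibres $\hC_u$. The cones over the points $p_i(u)$ sweep out disjoint smooth divisors $\caP_i\subset\caX$ transverse to the fibres, and the divisor of $G/G'$ on $\caX$ is $\sum n_i\caP_i$. Hence
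$$\widetilde\eta=\frac{\dd G}{G}-\frac{\dd G'}{G'}$$
is a closed 1-form of weight $0$ on $\caX$. It has logarithmic poles with residues $n_i$ along the $\caP_i$, and no other poles.

We also fix $u\in U$ and drop it from the notation. Let $\eta$ be the pull-back of $\widetilde\eta$ to $\hC$, and let $T\subseteq S_d$ be the tangent space to $V$ at $F$. If $u_\nu$ are coordinates on $U$, the polynomials $P_\nu=\partial\caF/\partial u_\nu$ form a basis of $T$.

\begin{df}[Extension ideal]\label{df-ideal}
Let $N_k$ be the space of those $\omega\in S_k$ such that $\omega\eta$ is the pull-back to $\hC$ of a polynomial 1-form of weight $k$ on $\mC^3$. We call $N=\bigoplus_kN_k$ the {\em extension ideal} of $D$, and we set
$$h(k)=\dim S_k/N_k,\qquad e=\min\{k\,\vert\,N_k\neq0\}.$$
\end{df}

Clearly $N$ is an ideal containing $F$. Since the residues of $\eta$ are non-zero, every element of $N$ vanishes at $p_1,\ldots,p_s$. In particular $1\leq e\leq d$. The next result says that, conversely, most polynomials vanishing at these points belong to $N$.

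\begin{pro}\label{pro-upper}
Let $A=S/(J+S\cdot T)$. Then $\dim A_d\leq c$, and for $0\leq k\leq d-3$ we have
$$h(k)\leq s+\dim A_{2d-3-k}.$$
\end{pro}
\begin{proof}
The first assertion is clear. For the second, restrict the conormal sequence of $\caX\subset U\times\mC^3$ to $\hC$ and take the part of weight $k$. This gives an exact sequence of vector bundles on $C$,
\begin{equation}\label{conormal}
0\longra\caO_C(k-d)\stackrel{\dd\caF}{\longra}\caO_C(k-1)^{\oplus3}\oplus\left(T^{\vee}\otimes\caO_C(k)\right)\longra\caM_k\longra0,
\end{equation}
where the sections of $\caM_k$ are the sections of weight $k$ of $\Omega^1_{\caX}|_{\hC}$. The components of the first map are the $\partial F/\partial x_i$ and the $P_\nu$.

Let $I_k\subseteq S_k$ be the space of polynomials vanishing at $p_1,\ldots,p_s$, which has codimension at most $s$. As a section of $\Omega^1_{\caX}|_{\hC}$, the form $\widetilde\eta$ has simple poles over these points. So $\omega\widetilde\eta\in H^0(C,\caM_k)$ for every $\omega\in I_k$. The connecting homomorphism of (\ref{conormal}) and Serre duality then give a linear map
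$$\delta:I_k\longra H^1\left(C,\caO_C(k-d)\right)\cong\left(S/(F)\right)_{2d-3-k}^{\vee}.$$
By exactness, $\delta(\omega)$ is killed by multiplication by every $\partial F/\partial x_i$ and every $P_\nu$. In other words, it is a linear form on $A_{2d-3-k}$.

If $\delta(\omega)=0$, then $\omega\widetilde\eta$ lifts to a section of the middle term of (\ref{conormal}). Since $H^0(C,\caO_C(k-1))=S_{k-1}$, it has the form $\beta+\sum\gamma_\nu\dd u_\nu$ with $\beta$ a polynomial 1-form. Pulling back to $\hC$ we get $\omega\in N_k$. Thus $N_k$ has codimension at most $\dim A_{2d-3-k}$ in $I_k$.
\end{proof}

The bound in the opposite direction comes from the fact that extensions of low weight are unique. From now on, $Y$ denotes a non-zero element of $N_e$, and $\beta$ a polynomial 1-form of weight $e$ which pulls back to $Y\eta$.

\begin{lem}\label{lem-principal}
Assume $e<d$. Then $N_k=Y\cdot S_{k-e}$ for $k<d-e$, and $Y\cdot S_{d-2e}$ has codimension at most one in $N_{d-e}$.
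\end{lem}
\begin{proof}
No irreducible factor $Z$ of $Y$ divides all the coefficients of $\beta$. Otherwise, since $Z$ does not vanish identically on $C$, the form $\beta/Z$ would pull back to $(Y/Z)\eta$, contradicting the minimality of $e$.

Let $w\leq d$. By the conormal sequence of $\hC\subset\mC^3$ and the equality $S_{w-1}=H^0(C,\caO_C(w-1))$, the polynomial 1-forms of weight $w$ which pull back to zero on $\hC$ are the elements of $H^0(C,\caO_C(w-d))\cdot\dd F$. This space is zero for $w<d$, and is $\mC\cdot\dd F$ for $w=d$.

Now let $k\leq d-e$. For $\omega\in N_k$, the form $\omega\eta$ has a unique polynomial extension $\beta_\omega$ of weight $k$, which depends linearly on $\omega$. The form
$$\omega\beta-Y\beta_\omega$$
has weight $k+e\leq d$ and pulls back to zero on $\hC$. So it vanishes for all $\omega$ if $k<d-e$, and for $\omega$ in a subspace of codimension at most one if $k=d-e$. Whenever it vanishes, $Y$ divides $\omega$ by the first paragraph.
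\end{proof}

\begin{cor}\label{cor-lower}
If $e=1$, then $h(d-3)=d-2$. If $e=2$, then $h(d-3)=2d-5$. If $3\leq e\leq d/2$, then
$$h(d-e)\geq\varphi(e):=ed-\frac32e(e-1)-1.$$
\end{cor}
\begin{proof}
Apply Lemma \ref{lem-principal} and the identity $\dim S_k-\dim S_{k-e}=ek-e(e-3)/2$, which holds for $k\geq e-2$.
\end{proof}

It remains to relate $Y$ to the divisor $D$. The rational form $\beta/Y$ extends $\eta$, but we do not yet know that it is closed. To prove this we differentiate once more along the family.

\begin{pro}\label{pro-closed}
There is a dense open subset $U'\subseteq U$ with the following property. If $u\in U'$ and the corresponding $e$ satisfies
$$2e\leq d\qquad\text{and}\qquad 3e(2e-1)<\dim V,$$
then $D_u$ is cut out in degree $e$.
\end{pro}
\begin{proof}
Let $\dd_x$ denote the derivative in the variables $x_i$. A polynomial form $\beta$ pulls back to $\omega\eta$ on $\hC_u$ if and only if
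$$\left(\omega\left(G'_u\dd_xG_u-G_u\dd_xG'_u\right)-G_uG'_u\beta\right)\wedge\dd_xF_u=F_u\,\Xi$$
for some polynomial 2-form $\Xi$. For each $k=\deg\omega$, this is a finite linear system in $(\omega,\beta,\Xi)$ with coefficients holomorphic in $u$. Let $U'$ be the set where the systems for $k\leq d$ all have their generic rank. Near a point of $U'$ with $2e\leq d$, the number $e$ is constant, and we can choose $Y$ and $\beta$ holomorphically in $u$. We shrink $U$ to such a neighbourhood.

Since $Y$ vanishes on the $\caP_i$, the form $Y\widetilde\eta$ is holomorphic on $\caX$. It agrees with $\beta$ on the fibres, so it is the pull-back of
$$\widetilde\beta=\beta+\sum_\nu\gamma_\nu\,\dd u_\nu$$
for some holomorphic functions $\gamma_\nu$ of weight $e$ on $\caX$. As $H^0(C_u,\caO(e))=S_e$ for all $u$, the $\gamma_\nu$ are polynomials in $x$ with coefficients holomorphic in $u$. Hence $\widetilde\beta$ is defined on $U\times\mC^3$. Consider there the 2-form
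$$\widetilde\Phi=Y^2\,\dd\left(\widetilde\beta/Y\right)=Y\dd\widetilde\beta-\dd Y\wedge\widetilde\beta=\Phi+\sum_\nu\dd u_\nu\wedge\Psi_\nu+\cdots.$$
Here $\Phi=Y^2\dd_x(\beta/Y)$, the $\Psi_\nu$ are polynomial 1-forms in $x$, and the omitted terms are of degree two in the $\dd u_\nu$. Because $\widetilde\eta$ is closed, $\widetilde\Phi$ pulls back to zero on $\caX$. Equivalently, $\dd\caF\wedge\widetilde\Phi$ vanishes at every point of $\caX$. At our point $u$, the terms of degree zero and one in the $\dd u_\nu$ give
\begin{equation}\label{congruences}
\dd_xF\wedge\Phi\equiv0,\qquad P_\nu\Phi\equiv\dd_xF\wedge\Psi_\nu\pmod F.
\end{equation}

Write $\Phi$ as the contraction of $\dd x_0\wedge\dd x_1\wedge\dd x_2$ with a vector field $v$, whose coefficients have degree $2e-2$, and let $E=\sum x_i\,\partial/\partial x_i$. The first congruence says that $F$ divides $v(F)$. So $(v-RE)(F)=0$ for some $R\in S_{2e-3}$. The partial derivatives of $F$ have no non-zero syzygy with coefficients of degree $2e-2<d-1$, and therefore $v=RE$.

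The second congruence now gives $x_iRP_\nu\in J$ for all $i$ and $\nu$. The degree of $RP_\nu$ is $d+2e-3<3d-6$, which is below the socle of $S/J$, so $RP_\nu\in J$. If $R\neq0$, we obtain
$$\dim V=\dim(R\cdot T)\leq\dim J_{d+2e-3}\leq3\dim S_{2e-2}=3e(2e-1),$$
contrary to the hypothesis. Thus $R=0$, and $\beta/Y$ is a closed 1-form on $\mC^3\setminus\{Y=0\}$.

Let $Y_j$ be the distinct irreducible factors of $Y$. The forms $\dd Y_j/Y_j$ span the first cohomology group of this affine variety. By the algebraic de Rham theorem \cite{Gro},
$$\frac{\beta}{Y}=\sum_j\lambda_j\frac{\dd Y_j}{Y_j}+\dd\rho$$
with $\lambda_j\in\mC$ and $\rho\in S[1/Y]$. Pulling back to $\hC$ and taking residues, we find $D=\sum\lambda_jY_j\cdot C$. This is a linear system in the $\lambda_j$ with integer coefficients, so it also has a rational solution.
\end{proof}


\section{Lines and conics}
\label{sect:lines}

We now compare the two bounds on $h$ when $s+c\leq2d-5$. In this range the algebra $A$ of Proposition \ref{pro-upper} cannot grow after degree $d$.

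\begin{lem}\label{lem-monotone}
If $c\leq2d$, then $\dim A_j\leq c$ for all $j\geq d$. Consequently $h(k)\leq s+c$ for $0\leq k\leq d-3$.
\end{lem}
\begin{proof}
We use Green's hyperplane restriction theorem \cite{G3}. It says that if a subspace of $S_d$ has codimension $\sum_i\binom{m_i}{i}$, written as a Macaulay expansion with $m_d>m_{d-1}>\cdots$, then its restriction to a general line has codimension at most $\sum_i\binom{m_i-1}{i}$. If the first sum is at most $2d$, the second is at most $1$.

Thus the restriction $W$ of $J_d+T$ to a general line $\{\ell=0\}$ has codimension at most one in $\mC[y,z]_d$. It has no base points, because $C$ is smooth. We claim that $yW+zW=\mC[y,z]_{d+1}$. Suppose that $\mu\neq0$ is a linear form on $\mC[y,z]_{d+1}$ vanishing on $yW+zW$. Then $\mu(y\,\cdot)$ and $\mu(z\,\cdot)$ vanish on $W$, so they are linearly dependent. Hence $\mu$ vanishes on all the multiples of some non-zero linear polynomial, and so it is the evaluation at a point. That point is a base point of $W$, a contradiction.

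It follows that $(A/\ell A)_j=0$ for $j>d$. So $\ell:A_j\to A_{j+1}$ is surjective for $j\geq d$, which proves the first assertion. The second follows from Proposition \ref{pro-upper}.
\end{proof}

\begin{pro}\label{pro-e}
Assume $s+c\leq2d-5$. Then either $e=1$ and $s+c\geq d-2$, or $e\geq2$ and $s+c=2d-5$. If $d\geq5$, then moreover $e\leq2$.
\end{pro}
\begin{proof}
By Lemma \ref{lem-monotone}, $h(k)\leq s+c\leq2d-5$ for $k\leq d-3$. If $e\leq2$ we conclude by Corollary \ref{cor-lower}. If $d=4$ and $e\geq3$, then $h(1)=3=2d-5$ and we are also done. It remains to rule out $e\geq3$ when $d\geq5$.

Suppose $3\leq e\leq d/2$, so that $d\geq6$. The function $\varphi$ of Corollary \ref{cor-lower} is concave, and
$$\varphi(3)-(2d-5)=d-5>0,\qquad\varphi(d/2)-(2d-5)=\frac{(d-5)^2+7}{8}>0.$$
Hence $h(d-e)>2d-5$, a contradiction.

Suppose finally $e>d/2$. Then $k=\lfloor d/2\rfloor$ satisfies $k\leq d-3$ and $N_k=0$. Therefore
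$$h(k)=\binom{k+2}{2}\geq\frac{(d+1)(d+3)}{8}=2d-5+\frac{(d-6)^2+7}{8},$$
which is again a contradiction.
\end{proof}

\begin{thm}\label{thm-gap}
Let $C$ be the very general member of a family of codimension $c$ of smooth plane curves of degree $d\geq4$. Let $D$ be an $H$-torsion divisor on $C$ whose support has $s$ points.
\begin{enumerate}
\item We have $s+c\geq d-2$.
\item If $s+c<2d-5$, then $D$ is a rational multiple of $L\cdot C$ for some line $L$.
\item If $s+c=2d-5$ and $d\geq6$, then $D$ is cut out in degree $2$. That is, it is a rational multiple of a conic section or a rational combination of two line sections.
\end{enumerate}
\end{thm}
\begin{proof}
For (1) we may assume $s+c\leq2d-5$. Lemma \ref{lem-spread} with $m=0$ provides a moving $H$-torsion divisor with $s$ points, and Proposition \ref{pro-e} gives the inequality.

Suppose that (2) fails. By Lemma \ref{lem-spread} there is a moving divisor with $s$ points such that no $D_u$ is cut out in degree $1$. By Proposition \ref{pro-e} we have $e=1$ for every $u$. Since $\dim V=\binom{d+2}{2}-c>3$, this contradicts Proposition \ref{pro-closed}.

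The proof of (3) is the same with $m=2$. Now $e\leq2$ and $c\leq2d-6$, so for $d\geq6$
\[\dim V\geq\binom{d+2}{2}-2d+6\geq22>18\geq3e(2e-1).\qedhere\]
\end{proof}

Taking $c=0$ we obtain the conjecture, in a stronger form.

\begin{cor}\label{cor-FP}
Let $C=\{F=0\}$ be a very general plane curve of degree $d\geq4$, and let $Y$ be a curve of degree $m$ meeting $C$ in fewer than $2d-5$ points. Then $Y\cdot C=m\,L\cdot C$ for some line $L$, so that $Y$ has an equation of the form $L^m+FG$. In particular, Conjecture \ref{conj-FP} holds.
\end{cor}
\begin{proof}
By Theorem \ref{thm-gap}, $Y\cdot C$ is a multiple of some $L\cdot C$, and the factor is $m$ for degree reasons. Then $Y/L^m$ is constant on $C$, which gives the equation. Finally $d-2<2d-5$, and a line meeting $C$ in exactly $d-2$ points is a flex line or a bitangent.
\end{proof}

At the other extreme we may take $s$ very small. We may also take $D$ of degree zero, in which case it cannot be a multiple of a line section. Theorem \ref{thm-gap} then gives the following.

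\begin{cor}\label{cor-loci}
Let $C$ be the very general member of a family of codimension $c$.
\begin{enumerate}
\item If some plane curve meets $C$ in a single point $p$, then $c\geq d-3$. If moreover $c<2d-6$, then the tangent line at $p$ meets $C$ only at $p$.
\item Every non-constant rational function on $C$ has at least $2d-5-c$ distinct zeros and poles in total. In particular, if $c<2d-7$, no two distinct points of $C$ differ by a torsion class.
\end{enumerate}
\end{cor}

None of these bounds can be improved, as we now show.

\begin{ex}\label{ex-sharp}
Consider the pairs $(F,Y)$ of one of the following three kinds, where the multiplicities of the points are prescribed.
\begin{enumerate}
\item $Y$ is a line, and $D=Y\cdot C$ has $s\leq d-2$ points. This imposes $d-s$ conditions on $F$, and $Y$ depends on $2$ parameters.
\item $Y$ is a smooth conic, and $D=Y\cdot C$ has $s\leq2d-5$ points. This imposes $2d-s$ conditions, and $Y$ depends on $5$ parameters.
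\item $Y=L_1L_2$ is a pair of lines, both meeting $C$ transversely at their common point $r$. The divisor $L_i\cdot C-r$ has $s_i$ points, with $1\leq s_1\leq d-2$ and $1\leq s_2\leq d-3$, and $D=L_1\cdot C-L_2\cdot C$ has $s=s_1+s_2$ points. This imposes $1+(2d-2-s)$ conditions, and $Y$ depends on $4$ parameters.
\end{enumerate}
The conditions involve only the restriction of $F$ to $Y$. A general $F+YG$ with this restriction defines a smooth curve: away from the base points by Bertini's theorem, at the smooth points of $Y$ because $G$ is general, and at $r$ by transversality.

In each case the $s$ points impose independent conditions on $S_{d-3}=H^0(C,K_C)$. Hence the map $(p_i)\mapsto\caO_C(\sum n_ip_i)$ from $C^s$ to the Picard variety is an immersion at this tuple. So a fixed $C$ carries finitely many such divisors $D$, and each of them determines $Y$. The curves $C$ therefore fill a dense subset of a family of codimension
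$$c=d-2-s\quad\text{in case (1)},\qquad c=2d-5-s\quad\text{in cases (2) and (3)}.$$
In case (2), $D$ is not a multiple of a line section, since $Y\cdot C=2L\cdot C$ would force $Y$ to be a double line. In case (3), $D$ is the divisor of the function $L_1/L_2$.
\end{ex}


\section{More points and larger codimension}
\label{sect:more}

Being $H$-torsion amounts to $g=\binom{d-1}{2}$ equations on the curve and the points, so a count of parameters predicts $s+c\geq g$. Theorem \ref{thm-gap} explains the most extreme failures of this prediction. In this last section we explain all the failures with $s+c$ up to roughly $g/9$.

Lemma \ref{lem-monotone} is no longer available. We replace it by a well-known weak form of Macaulay's bound, whose proof we recall.

\begin{lem}\label{lem-growth}
The ratio $\dim A_j/\dim S_j$ is a non-increasing function of $j$. Consequently, for $0\leq k\leq d-3$,
\begin{equation}\label{growth}
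h(k)\leq(s+c)\left(\frac{2d-1-k}{d}\right)^2.
\end{equation}
\end{lem}
\begin{proof}
Passing to an initial ideal, we may assume that $A$ is a quotient of $S$ by a monomial ideal. Let $B_j$ be the set of monomials of degree $j$ outside that ideal. Give the pair $(x^\alpha,i)$, with $x^\alpha\in B_j$ and $i\in\{0,1,2\}$, the weight $\alpha_i+1$. The total weight is $(j+3)\,\#B_j$. For a fixed monomial of $B_{j+1}$, the pairs such that $x_ix^\alpha$ equals that monomial have total weight $j+1$. Hence $(j+1)\dim A_{j+1}\leq(j+3)\dim A_j$, which is the first assertion.

Proposition \ref{pro-upper} now gives
$$h(k)\leq s+c\,\frac{(2d-1-k)(2d-2-k)}{(d+2)(d+1)},$$
and (\ref{growth}) follows because $2d-1-k\geq d$.
\end{proof}

\begin{pro}\label{pro-e-large}
If $s+c\leq d^2/18$, then
$$e\leq\frac{9(s+c)}{7d}\leq\frac{d}{14}.$$
\end{pro}
\begin{proof}
By Proposition \ref{pro-e} we have $d-2\leq s+c\leq d^2/18$, so $d\geq16$. For $k=\lfloor d/2\rfloor$, inequality (\ref{growth}) gives
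$$h(k)\leq\frac94(s+c)\leq\frac{d^2}{8}<\dim S_k.$$
Hence $e\leq d/2$.

If $e=1$ or $e=2$, Proposition \ref{pro-upper} for $k=d-3$ and Corollary \ref{cor-lower} give $s+c\geq d-2$ or $s+c\geq2d-5$, respectively. In both cases $7de\leq9(s+c)$, since $d\geq16$.

Assume now $e\geq3$, and put $t=e/d\leq1/2$. Corollary \ref{cor-lower} and (\ref{growth}) for $k=d-e$ yield
\begin{equation}\label{ineq-t}
d^2\,t\left(1-\frac32t\right)<\varphi(e)\leq h(d-e)\leq(s+c)(1+t)^2.
\end{equation}
Since $s+c\leq d^2/18$, we get $18t-27t^2<(1+t)^2$, that is, $(14t-1)(2t-1)>0$. Therefore $t<1/14$. Substituting this back into (\ref{ineq-t}),
\[de<(s+c)\,\frac{(15/14)^2}{25/28}=\frac97(s+c).\qedhere\]
\end{proof}

\begin{thm}\label{thm-large}
Let $C$ be the very general member of a family of codimension $c$ of smooth plane curves of degree $d\geq4$. Let $D$ be an $H$-torsion divisor on $C$ whose support has $s$ points. If $s+c\leq d^2/18$, then there are plane curves $Y_j$ and rational numbers $\lambda_j$ such that
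$$D=\sum_j\lambda_j\,Y_j\cdot C\qquad\text{and}\qquad\sum_j\deg Y_j\leq\frac{9(s+c)}{7d}.$$
\end{thm}
\begin{proof}
Put $m=\lfloor9(s+c)/(7d)\rfloor$, and suppose that $D$ is not cut out in degree $m$. By Lemma \ref{lem-spread} there is a moving divisor with $s$ points such that no $D_u$ is cut out in degree $m$. By Proposition \ref{pro-e-large}, $e\leq m\leq d/14$ for every $u$. Thus $2e\leq d$ and
$$3e(2e-1)<\frac{6d^2}{196}<\frac{d^2}{2}-\frac{d^2}{18}<\dim V,$$
which contradicts Proposition \ref{pro-closed}.
\end{proof}

\begin{rmk}
We do not claim that the constants $1/18$ and $9/7$ are optimal. However, $9/7$ cannot be replaced by a number smaller than $1$. Indeed, take $c=0$ and a transverse section of $C$ by a curve of degree $m\leq d/18$. It has $s=dm$ points, whereas a divisor cut out in degree $m-1$ has at most $d(m-1)$.
\end{rmk}


\end{document}
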